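\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\numberwithin{equation}{section}
\newcommand{\proof}{\noindent{\sc Proof.}\quad}
\newcommand{\qed}{\hfill$\Box$\vskip.2cm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\bom}{\overline{\Omega}}
\newcommand{\pO}{\partial\Omega}
\newcommand{\io}{\int_\Omega}
\newcommand{\na}{\nabla}
\newcommand{\Del}{\Delta}
\newcommand{\pa}{\partial}
\newcommand{\vp}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\gam}{\gamma}
\newcommand{\ug}{u_\gamma}
\newcommand{\vg}{v_\gamma}
\newcommand{\wg}{w_\gamma}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}

\begin{document}
\title{Fast phenotype switching forces large densities in a chemotaxis model: a direct energy proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
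\maketitle

\begin{abstract}
\noindent
We study a population whose members alternate, at rate $\gam$, between following a chemical signal and producing it. Painter and Winkler showed that in two- and three-dimensional balls there are initial data for which both subpopulations become arbitrarily dense within a fixed time as $\gam\to\infty$. Their proof passes to the limit and then invokes blow-up theorems for the Keller-Segel system. We give a short proof which works at fixed $\gam$ and needs neither of these steps. It also shows that the maximal densities grow at least like $\gam^{1/(n+6)}$, where $n$ is the space dimension.
\end{abstract}

\section{Introduction}
In the Keller-Segel system
\begin{equation}\label{KS}
 z_t=\Del z-\na\cdot(z\na\vp),\qquad \vp_t=\Del\vp-\vp+z,
\end{equation}
each cell both emits an attractant and moves up its gradient (\cite{KS}). In two or more dimensions this feedback can lead to blow-up in finite time (\cite{HV}, \cite{Win13}). Macfarlane, Lorenzi and Painter \cite{MLP} proposed a model in which a cell performs only one of the two tasks at any moment. If both changes of state occur at the same rate $\gam>0$, the density $\ug$ of chemotactic cells, the signal $\vg$ and the density $\wg$ of secreting cells solve
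\begin{equation}\label{0}
 \left\{\begin{array}{ll}
 \pa_t\ug=\Del\ug-\na\cdot(\ug\na\vg)-\gam\ug+\gam\wg, & x\in\Om,\ t>0,\\[1mm]
 \pa_t\vg=\Del\vg-\vg+\wg, & x\in\Om,\ t>0,\\[1mm]
 \pa_t\wg=\Del\wg-\gam\wg+\gam\ug, & x\in\Om,\ t>0,\\[1mm]
 \pa_\nu\ug=\pa_\nu\vg=\pa_\nu\wg=0, & x\in\pO,\ t>0,\\[1mm]
 (\ug,\vg,\wg)(x,0)=(u_0,v_0,w_0)(x), & x\in\Om.
 \end{array}\right.
\end{equation}
Throughout, $\Om=B_R(0)\subset\R^n$ with $n\in\{2,3\}$ and $R>0$. For nonnegative $u_0,v_0,w_0\in W^{1,\infty}(\Om)$, {\em the solution} of (\ref{0}) means the unique nonnegative classical solution with
\begin{equation}\label{reg}
 \ug,\vg,\wg\in C^0(\bom\times[0,\infty))\cap C^{2,1}(\bom\times(0,\infty))
 \quad\mbox{and}\quad
 \vg\in\bigcap_{q>n}C^0([0,\infty);W^{1,q}(\Om)),
\end{equation}
as in \cite[Proposition 1.1]{PW}.

Although none of these solutions blows up, the main theorem of Painter and Winkler \cite[Theorem 1.4]{PW} provides $T>0$ and radial initial data with the following property: every unbounded sequence of rates has a subsequence along which the norms of both $\ug$ and $\wg$ in $L^\infty(\Om\times(0,T))$ tend to infinity. Their proof consists of eleven lemmas. Supposing a bound independent of $\gam$, it derives H\"older and Sobolev estimates, extracts a limit, identifies this limit as a weak and then as a classical solution of a rescaled version of (\ref{KS}), and contradicts the blow-up theorems of \cite{HV} and \cite{Win13}. Lauren\c{c}ot and Stinner \cite{LS} treated the planar variant in which secreting cells do not diffuse, likewise by compactness and with blow-up in the limit system as an input.

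\medskip\noindent
{\bf Main results.} We show that the conclusion can be reached directly, and in a stronger form.

\begin{theo}\label{theo}
 Let $n\in\{2,3\}$, $R>0$, $\Om=B_R(0)\subset\R^n$ and $T>0$. Then there are nonnegative radially symmetric $u_0,v_0,w_0\in W^{1,\infty}(\Om)$ and $c>0$ such that the solutions of (\ref{0}) satisfy
 \begin{equation}\label{main}
  \|\ug\|_{L^\infty(\Om\times(0,T))}\ \ge\ \|\wg\|_{L^\infty(\Om\times(0,T))}\ \ge\ c\,\gam^{\frac1{n+6}}
  \qquad\mbox{for all }\gam>0.
 \end{equation}
\end{theo}
Since every unbounded sequence in $(0,\infty)$ has a subsequence tending to infinity, this contains \cite[Theorem 1.4]{PW}.

The idea is to evaluate the energy of (\ref{KS}) along solutions of (\ref{0}). With the sign chosen below, it obeys a Riccati inequality up to an error which vanishes when $\ug=\wg$. If the energy is initially large, it can stay finite until time $T$ only if this error is not small (Lemma \ref{lem_lower}). An $L^2$ estimate shows, however, that the error is small unless $\wg$ reaches a power of $\gam$ (Lemma \ref{lem_upper}). No compactness, no H\"older or Schauder estimate and no theorem on (\ref{KS}) is used. Beyond calculus, the tools are the comparison principle, two gradient bounds for the heat semigroup, and Nash's inequality.

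Several ideas come from earlier work. From \cite{PW} we take the use of the total density, the control of $\na\vg$ by $\wg$ and of $\wg$ by $\ug$, and the aim of bounding $\gam\int_0^T\io(\ug-\wg)^2$; a bound of this kind is also central in \cite{LS}. The energy is the classical one (see \cite{NSY}). Bounding it by a sublinear power of its dissipation is the method of Winkler \cite{Win13}, extended to disks by Mizoguchi and Winkler \cite{MW} and recently shortened in \cite{log}. Closest to our Lemma \ref{lem_ED} is the work of Mao, Liu and Li \cite{MLL}, who also express the energy through the cumulative mass and obtain a finer, logarithmic estimate in the disk. Identities of Pohozaev type related to (\ref{Q}) appear in \cite{Win13}, \cite{Miz} and \cite{LZ}. We therefore claim no priority for inequalities like that of Lemma \ref{lem_ED}. The version needed here has a one-page proof, which we give in full.

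\section{The Keller-Segel energy of radial functions}
This section involves no time variable. For functions $z>0$ and $\vp$ on $\bom$ we let
\[
 \E(z,\vp):=\io z\vp-\io z\ln z-\frac12\io|\na\vp|^2-\frac12\io\vp^2,
\]
which is the negative of the usual free energy of (\ref{KS}), and
\begin{equation}\label{D}
 \D(z,\vp):=\io f^2+\io|g|^2,
 \qquad\mbox{where}\quad f:=\Del\vp-\vp+z,\quad g:=\frac{\na z-z\na\vp}{\sqrt z}.
\end{equation}
Radial functions are regarded as functions of $r=|x|$, and $\omega$ denotes the measure of the unit sphere in $\R^n$.

\subsection{Estimating the energy by its dissipation}
The following inequality takes the place of the blow-up theorems.

\begin{lem}\label{lem_ED}
 For each $m>0$ there is $\Lambda=\Lambda(m,n,R)>0$ such that
 \[
  \E(z,\vp)\le\Lambda\sqrt{1+\D(z,\vp)}
 \]
 for all radial $z,\vp\in C^2(\bom)$ with $z>0$ and $\vp\ge0$ in $\bom$, $\pa_\nu\vp=0$ on $\pO$, and $\io z=m$.
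\end{lem}
\proof
Write $K:=\sqrt{1+\D(z,\vp)}\ge1$, and let $C$ denote constants depending only on $m,n$ and $R$. We set
\[
 U(r):=\int_0^r s^{n-1}z\,ds\qquad\mbox{and}\qquad h(r):=\int_0^r s^{n-1}(f+\vp)\,ds .
\]
Then $U$ increases strictly from $0$ to $\mu:=m/\omega$, and by the definition of $f$,
\begin{equation}\label{phir}
 r^{n-1}\vp_r=h-U.
\end{equation}
The Cauchy-Schwarz inequality and the identity $|z_r-z\vp_r|=\sqrt z\,|g|$ give
\begin{equation}\label{CS}
 \int_0^r s^{n-1}|f|\,ds\le CKr^{\frac n2}
 \qquad\mbox{and}\qquad
 \int_0^R s^{n-1}|z_r-z\vp_r|\,ds\le CK.
\end{equation}

\smallskip\noindent
{\em Step 1: Bounds for $\vp$ and $h$.}
As $\vp_r(R)=0$, we have $h(R)=\mu$, so $\int_0^R s^{n-1}\vp\,ds\le CK$ by (\ref{CS}). Since $\vp\ge0$, it follows that $|h|\le CK$, and that $\vp(r_0)\le CK$ for some $r_0\in[\frac R2,R]$. Now (\ref{phir}) yields $|\vp_r|\le CKr^{1-n}\le CKr^{-2}$. We integrate this from $r_0$, and then insert the result and (\ref{CS}) into the definition of $h$. Because $n-1\ge\frac n2$, we obtain
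\begin{equation}\label{h}
 \vp(r)\le\frac{CK}{r}\qquad\mbox{and}\qquad|h(r)|\le CKr^{\frac n2}\qquad\mbox{for all }r\in(0,R].
\end{equation}

\smallskip\noindent
{\em Step 2: An identity of Pohozaev type.}
The function
\begin{equation}\label{Q}
 Q(r):=r^{2n-2}z(r)+\frac12U^2(r)-(2n-2)\int_0^r s^{2n-3}z\,ds
\end{equation}
vanishes at $r=0$, and by (\ref{phir}),
\[
 Q_r=r^{2n-2}z_r+UU_r=r^{2n-2}(z_r-z\vp_r)+hU_r .
\]
Hence (\ref{CS}) and (\ref{h}) show that $|Q(r)|\le CKr^{n-1}+CK\mu r^{\frac n2}\le CKr^{\frac n2}$. As $n\le3$, this implies
\begin{equation}\label{Qint}
 \int_0^R r^{1-n}|Q|\,dr\le CK.
\end{equation}

\smallskip\noindent
{\em Step 3: The energy.}
Integration by parts, (\ref{h}) and Young's inequality give
\[
 \int_0^R r^{n-1}z\vp\,dr=\mu\vp(R)-\int_0^R U\vp_r\,dr
 \le CK+\frac12\int_0^R r^{1-n}U^2\,dr+\frac12\int_0^R r^{n-1}\vp_r^2\,dr .
\]
Therefore
\[
 \frac1\omega\,\E(z,\vp)\le CK+J,\qquad\mbox{where}\quad
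 J:=\int_0^R\Big(\frac{U^2}{2r^{n-1}}-r^{n-1}z\ln z\Big)dr,
\]
and it remains to show that $J\le CK$.

If $n=3$, then (\ref{Q}) yields $\frac12U^2\le|Q|+4rU\le|Q|+\frac14U^2+16r^2$, so that $\frac12U^2\le2|Q|+32r^2$. Since $-z\ln z\le1$, the claim follows from (\ref{Qint}).

If $n=2$, then (\ref{Q}) reads $Q=r^2z-P(U)$ with $P(\xi):=2\xi-\frac12\xi^2$. In particular,
\begin{equation}\label{a}
 \frac{U^2}{2r}\le\frac{2U}r+\frac{|Q|}r .
\end{equation}
Moreover, $a:=|P(U)|/r^2$ is positive for all but at most one $r\in(0,R]$, and at these points $z\ln\frac az\le a-z\le|Q|/r^2$. Multiplying by $r$ and using $rz=U_r$, we find that
\begin{equation}\label{b}
 -rz\ln z\le2U_r\ln r-U_r\ln|P(U)|+\frac{|Q|}r .
\end{equation}
The first terms on the right of (\ref{a}) and (\ref{b}) add up to $(2U\ln r)_r$, and $U\ln r\to0$ as $r\to0$. Thus
\[
 J\le2\mu\ln R-\int_0^\mu\ln|P(\xi)|\,d\xi+2\int_0^R\frac{|Q|}r\,dr\le CK
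\]
by (\ref{Qint}), because $\ln|P(\xi)|=\ln\frac\xi2+\ln|4-\xi|$ is integrable over $(0,\mu)$.
\qed

\subsection{Initial data with large energy}
At fixed mass, the energy can be made large by means of the truncated logarithms familiar from Moser's work \cite{Mos}.

\begin{lem}\label{lem_data}
 Let $m>8\pi$ if $n=2$, and $m>0$ if $n=3$. Then for each $A>0$ there are radial $z_0,\vp_0\in W^{1,\infty}(\Om)$ with $z_0>0$ and $\vp_0\ge0$ in $\bom$, $\io z_0=m$ and $\E(z_0,\vp_0)\ge A$.
\end{lem}
\proof
For $\eps\in(0,R)$ let $\vp_0(x):=4\ln\frac{R}{\max\{|x|,\eps\}}$ and $z_0:=me^{\vp_0}/\io e^{\vp_0}$. Then
\[
 \E(z_0,\vp_0)=m\ln\io e^{\vp_0}-m\ln m-8\omega\int_\eps^R r^{n-3}\,dr-\frac12\io\vp_0^2 .
\]
Here $\io e^{\vp_0}\ge\int_{B_\eps(0)}e^{\vp_0}=\frac\omega nR^4\eps^{n-4}$, and $\io\vp_0^2$ is bounded uniformly in $\eps$. With $C$ independent of $\eps$, the energy is therefore at least $(2m-16\pi)\ln\frac1\eps-C$ if $n=2$, and at least $m\ln\frac1\eps-C$ if $n=3$. It suffices to take $\eps$ small.
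\qed

\section{Large densities. Proof of Theorem \ref{theo}}
Given $T>0$, we fix $m$ as in Lemma \ref{lem_data}, take $\Lambda$ from Lemma \ref{lem_ED}, and use Lemma \ref{lem_data} to choose $(z_0,\vp_0)$ with
\begin{equation}\label{E0}
 \E(z_0,\vp_0)\ge T+\frac{2\Lambda^2}{T}.
\end{equation}
Our initial data, which do not depend on $\gam$, are
\[
 u_0:=w_0:=2z_0\qquad\mbox{and}\qquad v_0:=2\vp_0 .
\]
Let $\gam>0$ be arbitrary, and write $(u,v,w)$ for the solution of (\ref{0}). It is radial by uniqueness, and $w\ge e^{-\gam t}\min_{\bom}w_0>0$ by comparison. The functions
\[
 z:=\frac{u+w}4,\qquad\vp:=\frac v2\qquad\mbox{and}\qquad\delta:=\frac{u-w}4
\]
satisfy $z>0$, $|\delta|\le z$, $(z,\vp)(\cdot,0)=(z_0,\vp_0)$ and
\begin{equation}\label{pert}
 z_t=\Del z-\na\cdot\big((z+\delta)\na\vp\big),\qquad\vp_t=\Del\vp-\vp+z-\delta,
\end{equation}
with homogeneous Neumann boundary conditions. In particular $\io z\equiv m$, and Lemma \ref{lem_ED} applies to $(z,\vp)(\cdot,t)$ for each $t>0$. From now on, $C$ denotes positive constants which may depend on $n,R,T$ and the initial data, but not on $\gam$.

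\subsection{A $\gam$-independent lower bound for the phenotype imbalance}
The system (\ref{pert}) reduces to (\ref{KS}) when $\delta=0$. The next lemma shows that our solutions keep a fixed distance from this situation, however fast the switching is.

\begin{lem}\label{lem_lower}
 The function $b(t):=\io\delta^2(\cdot,t)+\io|\delta(\cdot,t)|\,|\na\vp(\cdot,t)|^2$ satisfies $\int_0^Tb(t)\,dt>T$.
\end{lem}
\proof
Let $\E(t)$, $\D(t)$, $f$ and $g$ be formed from $(z,\vp)(\cdot,t)$. By (\ref{reg}), $\E$ and $b$ are continuous on $[0,T]$, and $\E$ is continuously differentiable on $(0,T]$. In terms of (\ref{D}), the equations (\ref{pert}) read $z_t=\na\cdot(\sqrt z\,g-\delta\na\vp)$ and $\vp_t=f-\delta$, while $\na(\ln z-\vp)=g/\sqrt z$. Integrating by parts, and then using Young's inequality and $\delta^2/z\le|\delta|$, we obtain
\begin{align*}
 \E'&=-\io z_t\,(1+\ln z-\vp)+\io\vp_t f\\
 &=\io|g|^2-\io\frac{\delta}{\sqrt z}\,\na\vp\cdot g+\io f^2-\io\delta f
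 \ \ge\ \frac12\D-\frac12b .
\end{align*}
Suppose that $\int_0^Tb\le T$. Then
\[
 y(t):=\E(t)-T+\frac12\int_0^t\big(1+b(s)\big)\,ds,\qquad t\in[0,T],
\]
satisfies $y\le\E$ and $y'\ge\frac12(1+\D)$. In particular, $y\ge y(0)\ge2\Lambda^2/T>0$ by (\ref{E0}). Lemma \ref{lem_ED} gives $y^2\le\Lambda^2(1+\D)$, whence $y'\ge y^2/(2\Lambda^2)$ on $(0,T]$. This leads to the contradiction
\[
 0<\frac1{y(T)}\le\frac1{y(0)}-\frac T{2\Lambda^2}\le0 .
\]
\qed

\subsection{An upper bound for the imbalance. Conclusion}
For an estimate in the opposite direction we recall three standard inequalities. The Neumann heat semigroup on the ball satisfies, for all $t>0$,
\begin{equation}\label{heat}
 \|\na e^{t\Del}\psi\|_{L^\infty(\Om)}\le\|\na\psi\|_{L^\infty(\Om)}
 \quad\mbox{and}\quad
 \|\na e^{t\Del}\psi\|_{L^\infty(\Om)}\le C\big(1+t^{-\frac12}\big)\|\psi\|_{L^\infty(\Om)}
\end{equation}
for $\psi\in W^{1,\infty}(\Om)$ and $\psi\in C^0(\bom)$, respectively. The first holds on any convex domain, by the maximum principle for $|\na e^{t\Del}\psi|^2$; for the second see \cite[Lemma 1.3]{Win10}. Nash's inequality, a case of the Gagliardo-Nirenberg inequality (\cite{Nir}), states that
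\begin{equation}\label{nash}
 \|\psi\|_{L^2(\Om)}\le C\|\na\psi\|_{L^2(\Om)}^{\frac n{n+2}}\|\psi\|_{L^1(\Om)}^{\frac2{n+2}}+C\|\psi\|_{L^1(\Om)}
 \qquad\mbox{for all }\psi\in W^{1,2}(\Om).
\end{equation}
We abbreviate
\[
 M:=\|w\|_{L^\infty(\Om\times(0,T))}.
\]
Since $M\ge\|w_0\|_{L^\infty(\Om)}>0$, lower powers of $M$ can be absorbed into higher ones, with constants independent of $\gam$.

\begin{lem}\label{lem_upper}
 We have
 \[
  \|\na v\|_{L^\infty(\Om\times(0,T))}\le CM
  \qquad\mbox{and}\qquad
  \gam\int_0^T\io(u-w)^2\le CM^{n+2}.
 \]
\end{lem}
\proof
The first bound follows on applying (\ref{heat}) to
\[
 v(\cdot,t)=e^{t(\Del-1)}v_0+\int_0^te^{(t-s)(\Del-1)}w(\cdot,s)\,ds.
\]
We next test the first equation in (\ref{0}) by $u$ and the third by $w$. Using the bound for $\na v$, then (\ref{nash}) with $\io u\le4m$, and finally Young's inequality, we see that on $(0,T)$,
\begin{align*}
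 \frac12\frac d{dt}\io(u^2+w^2)&+\io|\na u|^2+\io|\na w|^2+\gam\io(u-w)^2=\io u\na u\cdot\na v\\
 &\le CM\|u\|_{L^2(\Om)}\|\na u\|_{L^2(\Om)}\\
 &\le CM\Big(\|\na u\|_{L^2(\Om)}^{\frac{2(n+1)}{n+2}}+\|\na u\|_{L^2(\Om)}\Big)
 \ \le\ \io|\na u|^2+CM^{n+2}.
\end{align*}
Integration over $(0,T)$ gives the second bound.
\qed

The theorem results from comparing the last two lemmas.

\medskip\noindent
{\sc Proof} of Theorem \ref{theo}.\quad
Let $X:=M^{n+6}/\gam$. By Lemma \ref{lem_lower}, the Cauchy-Schwarz inequality and Lemma \ref{lem_upper},
\[
 T<\int_0^T\io\delta^2+CM^2\Big(\int_0^T\io\delta^2\Big)^{\frac12}
 \le C\,\frac{M^{n+2}}\gam+C\Big(\frac{M^{n+6}}\gam\Big)^{\frac12}
 \le C\big(X+\sqrt X\big).
\]
Hence $X$ is bounded from below by a positive constant independent of $\gam$, which is the second inequality in (\ref{main}).

Finally, the constant $N:=\|u\|_{L^\infty(\Om\times(0,T))}$ satisfies $N\ge u_0=w_0$ in $\Om$ and $-\gam N+\gam u\le0$ in $\Om\times(0,T)$. It is thus a supersolution of the problem solved by $w$. The comparison principle gives $M\le N$, which is the first inequality in (\ref{main}).
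\qed

\end{document}
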